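\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Dm}{\mathring{D}}
\newcommand{\Rm}{\mathring{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weyl connections of non-positive curvature]{Invariant volumes and Wojtkowski's torus conjectures for Weyl connections}
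\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geodesics of a Weyl connection are the trajectories of a Gaussian thermostat. We define an energy, similar to Mettler's measure of how far prescribed geodesics are from Riemannian ones, for conformal factors that depend on the direction. Evaluating it on an invariant density, we show that a non-positively curved Weyl connection on a closed manifold is metrisable as soon as its thermostat preserves a smooth volume. This answers a question of Dairbekov and Paternain on entropy production for all Anosov thermostats of non-positive curvature, in every dimension. With other choices of conformal factor we prove two conjectures of Wojtkowski: no torus carries a Weyl connection of negative curvature, and in dimension at least three the non-positively curved Weyl connections on a flat torus are those given by constant vector fields. More generally, a closed manifold with a negatively curved Weyl connection is aspherical and has word-hyperbolic fundamental group.
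\end{abstract}

\maketitle

\section{Introduction}

A \emph{Weyl connection} on a conformal manifold $(M,[g])$ is a torsion-free connection $D$ on $TM$ whose parallel transport preserves angles. Once a metric $g\in[g]$ is chosen, $D$ is encoded by the $1$-form $\theta$ with $Dg=-2\theta\otimes g$, or by the dual vector field $E$. Wojtkowski \cite{W00b} observed that the geodesics of $D$, parametrised by $g$-arclength, are the solutions of
\begin{equation}\label{eq:thermostat}
\nabla_{\dot\gamma}\dot\gamma=E-\theta(\dot\gamma)\dot\gamma,
\end{equation}
where $\nabla$ is the Levi-Civita connection of $g$. The resulting flow on the unit tangent bundle $SM$ is the \emph{Gaussian thermostat} with external field $E$, a standard model in non-equilibrium statistical mechanics. A Weyl connection has sectional curvatures $K_D$, whose sign does not depend on the choice of $g$. This paper concerns three problems about the case $K_D\leqslant 0$. Throughout, $M$ is closed and connected, of dimension $n\geqslant 2$.

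A related functional was introduced by Mettler \cite{M26}. He compares prescribed geodesics with those of a metric $g$ by means of the trace-free difference tensor $\Phi_g=(D-\nabla)_0$, and studies the energy $\int_M|\Phi_g|^2_g\,d\mu_g$ under conformal changes of $g$. For a Weyl connection, the energy of $\e^{2f}g$ is a constant multiple of
\[
\int_M \e^{(n-2)f}\,|\theta-\d f|^2_g\,d\mu_g .
\]
It vanishes for some $f$ exactly when $E$ is a gradient. For conformal factors that depend on the direction as well as on the point, we define a similar non-negative functional $\mathcal{W}$ on $C^\infty(SM)$. A smooth invariant volume for \eqref{eq:thermostat} supplies such a factor. Proposition~\ref{prop:identity} shows that its energy equals an integral of sectional curvatures of $D$.

The first problem is to decide when an invariant volume exists. For an Anosov thermostat, the entropy production of an SRB measure is non-negative and vanishes only if there is a smooth invariant volume \cite{R96,DP2}. One expects this to happen only if $E$ is a gradient. This was proved by Wojtkowski \cite{W00a} for closed $\theta$ and by Dairbekov and Paternain \cite{DP1} for $n=2$. In \cite{DP2} the latter authors ask what happens in general. They treat thermostats close to equilibrium, and those with
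\begin{equation}\label{eq:DP}
K_D(\Pi)+\tfrac14|E_\Pi|^2<0
\end{equation}
for all tangent planes $\Pi$, where $E_\Pi$ is the projection of $E$ to $\Pi$.

We call $D$ \emph{stable} if the index form of every geodesic is non-negative (Definition~\ref{defn:stable}). This condition is conformally invariant and holds whenever $K_D\leqslant 0$. On a surface it amounts to the absence of conjugate points.

\begin{mainthm}\label{thm:A}
Let $D$ be a stable Weyl connection on a closed manifold, for instance one with $K_D\leqslant 0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the thermostat preserves a smooth volume;
\item[(ii)] the unparametrised geodesics of $D$ are those of a Riemannian metric;
\item[(iii)] $E$ is a gradient.
\end{enumerate}
In particular, if the thermostat is Anosov and $E$ is not a gradient, then every SRB measure has positive entropy production.
\end{mainthm}

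The equivalence requires no hyperbolicity. The identity behind it is of Pestov type, and such identities are the main tool of \cite{DP1,DP2}. What matters here is the weight $\e^{(n-2)u}$, which matches the conformal behaviour of Mettler's energy. With this weight, no term like the second summand of \eqref{eq:DP} is left over.

We next turn to topology. The curvature $K_D$ contains a non-positive term quadratic in $E$, and this has unexpected effects. For $n\geqslant3$, a non-zero constant field on a flat torus gives $K_D<0$ on all planes that do not contain $E$. Moreover, $S^1\times N$ carries a Weyl connection with $K_D\leqslant 0$ for every closed manifold $N$ \cite{TW}, so the Cartan--Hadamard theorem fails in non-positive curvature. In his ICM address, Wojtkowski conjectured that no torus carries a Weyl connection with $K_D<0$ \cite[Conj.~5.3]{W02}. He verified this for $n=2$ and near the constant examples \cite[Prop.~5.2]{W02}. We prove:

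\begin{mainthm}\label{thm:B}
Let $D$ be a Weyl connection with $K_D<0$ on a closed manifold $M$. Then the universal cover of $M$ is diffeomorphic to $\R^n$, any two of its points are joined by a unique geodesic of $D$, and $\pi_1(M)$ is word-hyperbolic. In particular, $M$ is not a torus.
\end{mainthm}

It follows that a closed orientable $3$-manifold carries a negatively curved Weyl connection if and only if it is hyperbolic.

The third problem concerns the borderline case. Wojtkowski \cite{W05} classified the non-positively curved Weyl connections for the standard conformal structure on $S^1\times S^{n-1}$. For flat tori he obtained partial results, covering closed $\theta$ and divergence-free $E$, towards the conjecture that $E$ must be constant; see also \cite[\S1]{TW}. This is the flat case of our last result.

\begin{mainthm}\label{thm:C}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geqslant3$ with non-negative sectional curvature. If the Weyl connection defined by $(g,E)$ satisfies $K_D\leqslant 0$, then $E$ is parallel. In particular, on a flat torus, $K_D\leqslant0$ if and only if $E$ is constant.
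\end{mainthm}

All three proofs follow the field $E$, or equivalently the tensor $\Phi_g$, through a conformal change adapted to the problem. Only the first uses the functional $\mathcal{W}$ itself. For Theorem~\ref{thm:B} we rescale $g$ along a geodesic so that a given Jacobi field has unit length. For Theorem~\ref{thm:C} we find that $g$ is conformally critical for the $L^n$ version of the energy, and then use a power of $|E|$ as a weight.

Theorems~\ref{thm:B} and~\ref{thm:C} settle the two conjectures completely. Theorem~\ref{thm:A} does not answer the question of \cite{DP2} in full, since we do not treat Anosov thermostats in dimension $n\geqslant3$ that fail to be stable. We also do not know whether, for $n\geqslant 4$, a manifold as in Theorem~\ref{thm:B} must carry a Riemannian metric of negative curvature.

\section{Setup}

\subsection{Weyl connections}

All objects are smooth. We write $\ip{\cdot}{\cdot}$ for $g$, and put $\theta=\ip{E}{\cdot}$ and $F=\d\theta$. The Weyl connection defined by $(g,E)$ is
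\[
D_YZ=\nabla_YZ+\theta(Y)Z+\theta(Z)Y-\ip{Y}{Z}E.
\]
The pairs $(g,\theta)$ and $(\e^{2f}g,\theta-\d f)$ define the same connection. In particular, if $\theta=\d f$, then $D$ is the Levi-Civita connection of $\e^{2f}g$.

It is convenient to work with
\[
\Dm_YZ:=D_YZ-\theta(Y)Z .
\]
This connection preserves $g$, its torsion is $(Y,Z)\mapsto\theta(Z)Y-\theta(Y)Z$, and its unit speed geodesics are the solutions of \eqref{eq:thermostat}. Its curvature $\Rm$ takes values in the skew-symmetric endomorphisms, and the curvature of $D$ is $\Rm+F\otimes\mathrm{Id}$.

The \emph{sectional curvature} of a plane $\Pi$ with orthonormal basis $Y,Z$ is $K_D(\Pi)=\ip{\Rm(Y,Z)Z}{Y}$. Let $\Sigma$ be the symmetric part of $(Y,Z)\mapsto\ip{\nabla_YE}{Z}$. Then \cite[(3.5)]{W02}
\begin{equation}\label{eq:sectional}
K_D(\Pi)=K_g(\Pi)-\tr_\Pi\Sigma-|E-E_\Pi|^2 .
\end{equation}

For a unit vector $v$, define an endomorphism of $v^\perp$ by $\mathcal{R}J=\Rm(J,v)v$, and let $\mathcal{K}$ be its symmetric part. Thus $\ip{\mathcal{K}J}{J}=K_D(\Pi)|J|^2$ if $v$ and $J$ span $\Pi$. The skew part of $\mathcal{R}$ is determined by $F$:
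\begin{equation}\label{eq:skew}
\ip{\mathcal{R}J}{Z}=\ip{\mathcal{K}J}{Z}-\tfrac12F(J,Z),\qquad J,Z\in v^\perp .
\end{equation}
Both \eqref{eq:sectional} and \eqref{eq:skew} are verified in Appendix~\ref{app:curvature}.

\subsection{The thermostat and its linearisation}

Let $\varphi_t$ be the flow of \eqref{eq:thermostat} on $SM$ and let $X$ be its generator. We regard $\theta$ also as the function $v\mapsto\theta(v)$ on $SM$. The vector field $X$ is the sum of the geodesic vector field of $g$ and the vertical field $E^\perp=E-\theta(v)v$. On each fibre, $E^\perp$ is the gradient of the first spherical harmonic $\theta$. Hence the divergence of $X$ with respect to the Liouville measure $\lambda$ of $g$ is $-(n-1)\theta$, and we have:

\begin{lem}\label{lem:density}
For $u\in C^\infty(SM)$, the measure $\e^{(n-1)u}\lambda$ is invariant under $\varphi_t$ if and only if $Xu=\theta$.
\end{lem}

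Let $N\to SM$ be the bundle with fibre $v^\perp$ at $v$. It is preserved by $\Dm$-parallel transport along trajectories. A dot on a vector field along a trajectory, or on a section of $N$, denotes the $\Dm$-derivative along the flow.

Using $\Dm$, we identify $T_vSM$ with the set of pairs $(\xi,\chi)\in T_xM\oplus v^\perp$, where $x$ is the base point of $v$. Then $X=(v,0)$. We decompose $\xi=\alpha v+J$ with $J\perp v$. The following is \cite[(3.4)]{W02}.

\begin{lem}\label{lem:jacobi}
The linearised flow is given by
\begin{equation}\label{eq:jacobi}
\dot\alpha=\theta(J),\qquad \dot J=\chi-\theta(v)J,\qquad \dot\chi=-\mathcal{R}J .
\end{equation}
\end{lem}

\begin{proof}
For a family of trajectories $\gamma(t,\tau)$ put $v=\partial_t\gamma$, $\xi=\partial_\tau\gamma$ and $\chi=\Dm_\tau v$. The formula for the torsion gives
\[
\dot\xi=\chi+\theta(\xi)v-\theta(v)\xi=\chi+\theta(J)v-\theta(v)J.
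\]
Since $\Dm_tv=0$, this yields the first two equations, and also $\dot\chi=\Rm(v,\xi)v=-\mathcal{R}J$.
\end{proof}

\subsection{Stability}

Along a trajectory $\gamma$, set $\phi(t)=\int_0^t\theta(\dot\gamma)$. By \eqref{eq:jacobi}, the field $W=\e^{\phi}J$ satisfies $\ddot W-\theta(v)\dot W+\mathcal{R}W=0$. We consider the associated quadratic form.

\begin{defn}\label{defn:stable}
The Weyl connection $D$ is \emph{stable} if
\[
\int_\R \e^{-\phi}\bigl(|\dot W|^2-\ip{\mathcal{K}W}{W}\bigr)\,dt\geqslant0
\]
for every trajectory $\gamma$ and every compactly supported vector field $W\perp\dot\gamma$ along $\gamma$.
\end{defn}

\begin{rmk}
In terms of the affine parameter $\d s=\e^{\phi}\d t$ and the metric $\e^{2\phi}g$, which is $D$-parallel along $\gamma$, this is the usual index form of the field $\e^{-\phi}W$. Stability is therefore a property of $D$ alone. It clearly holds if $K_D\leqslant0$. If $n=2$ or $F=0$, then $\mathcal{R}=\mathcal{K}$, and by Jacobi's criterion $D$ is stable if and only if it has no conjugate points.
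\end{rmk}

\section{The energy of a direction-dependent conformal factor}

\subsection{The functional}

For a Weyl connection we have $\Phi_g=-(g\otimes E)_0$, so that $|\Phi_g|^2_g=m|E|^2$ with $m=(n+2)(n-1)/(n+1)$; see \cite[\S2]{M26}. Consequently,
\begin{equation}\label{eq:mettler}
\int_M|\Phi_{\tilde g}|^2_{\tilde g}\,d\mu_{\tilde g}=m\int_M\e^{(n-2)f}|\theta-\d f|^2\,d\mu_g,\qquad \tilde g=\e^{2f}g .
\end{equation}
A function $u\in C^\infty(SM)$ determines sections $h$ and $y$ of $N$ by
\[
\d u(\xi,\chi)=\alpha\,Xu+\ip{h}{J}+\ip{y}{\chi}.
\]
Note that $y$ is the gradient of $u$ along the fibres of $SM$.

\begin{defn}
The \emph{energy} of $u\in C^\infty(SM)$ is
\[
\mathcal{W}(u)=\int_{SM}\e^{(n-2)u}\,|E^\perp-h|^2\,d\lambda .
\]
\end{defn}

If $u$ is the pull-back of a function $f$ on $M$, then $E^\perp-h=(E-\grad f)^\perp$. Integrating over the fibres shows that $\mathcal{W}(u)$ is then a constant multiple of \eqref{eq:mettler}.

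\subsection{The energy of an invariant density}

In this subsection we assume that $Xu=\theta$, and we write $\nu=\e^{(n-1)u}\lambda$ for the invariant measure of Lemma~\ref{lem:density}.

\begin{lem}\label{lem:y}
We have $\dot y=E^\perp-h$ and
\begin{equation}\label{eq:y}
\ip{\ddot y-\theta\dot y+\mathcal{K}y}{J}=F\bigl(v-\tfrac12y,J\bigr)\qquad\text{for all }J\in v^\perp .
\end{equation}
\end{lem}

\begin{proof}
Consider a family of trajectories as in the proof of Lemma~\ref{lem:jacobi}. Since $\partial_t u=\theta(v)$ along this family,
\[
\partial_t\bigl(\theta(\xi)-\partial_\tau u\bigr)=\partial_t\theta(\xi)-\partial_\tau\theta(v)=F(v,\xi)=F(v,J).
\]
With $z=E^\perp-h$ we have $\theta(\xi)-\partial_\tau u=\ip{z}{J}-\ip{y}{\chi}$. Differentiating this with the help of \eqref{eq:jacobi} gives
\[
\ip{\dot z-\theta z}{J}+\ip{\mathcal{R}J}{y}+\ip{z-\dot y}{\chi}=F(v,J).
\]
At a given point of $SM$ the vectors $J$ and $\chi$ are arbitrary, so $z=\dot y$. By \eqref{eq:skew} we have $\ip{\mathcal{R}J}{y}=\ip{\mathcal{K}y}{J}+\frac12F(y,J)$, and \eqref{eq:y} follows.
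\end{proof}

For sections $Y_1,Y_2$ of $N$ we define the symmetric bilinear form
\[
I(Y_1,Y_2)=\int_{SM}\e^{(n-2)u}\bigl(\ip{\dot Y_1}{\dot Y_2}-\ip{\mathcal{K}Y_1}{Y_2}\bigr)\,d\lambda .
\]

\begin{prop}\label{prop:identity}
For every section $Y$ of $N$,
\begin{equation}\label{eq:bilinear}
I(y,Y)=-\int_{SM}\e^{(n-2)u}\,F\bigl(v-\tfrac12y,Y\bigr)\,d\lambda .
\end{equation}
Moreover $I(y,y)=0$, that is,
\[
\mathcal{W}(u)=\int_{SM}\e^{(n-2)u}\ip{\mathcal{K}y}{y}\,d\lambda .
\]
\end{prop}

\begin{proof}
Using $Xu=\theta$ and \eqref{eq:y}, we compute
\[
X\bigl(\e^{-u}\ip{\dot y}{Y}\bigr)=\e^{-u}\Bigl(\ip{\dot y}{\dot Y}-\ip{\mathcal{K}y}{Y}+F\bigl(v-\tfrac12y,Y\bigr)\Bigr).
\]
The integral of the left side with respect to $\nu$ vanishes, which gives \eqref{eq:bilinear}.

Now take $Y=y$. On the sphere $S_xM$, let $Z$ be the vector field defined by $\ip{Z}{\cdot}=F(v,\cdot)$. It is given by a skew-symmetric matrix and hence is divergence-free. If $\Psi$ is a primitive of $s\mapsto\e^{(n-2)s}$, then
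\[
\e^{(n-2)u}F\bigl(v-\tfrac12y,y\bigr)=\e^{(n-2)u}\ip{Z}{y}=Z\bigl(\Psi(u)\bigr).
\]
The integral of this function over every fibre is zero, so $I(y,y)=0$. The formula for $\mathcal{W}(u)$ follows from $\dot y=E^\perp-h$.
\end{proof}

\begin{lem}\label{lem:positive}
If $D$ is stable, then $I(Y,Y)\geqslant0$ for every section $Y$ of $N$.
\end{lem}

\begin{proof}
Let $\eta\in C^\infty_c(\R)$. Along the trajectory of $v$ we have $\phi(t)=u(\varphi_tv)-u(v)$. Stability, applied to $W(t)=\eta(t)Y(\varphi_tv)$, gives
\[
\int_\R \e^{-u}\Bigl(\eta^2\bigl(|\dot Y|^2-\ip{\mathcal{K}Y}{Y}\bigr)+2\eta\dot\eta\ip{\dot Y}{Y}+\dot\eta^2|Y|^2\Bigr)dt\geqslant0,
\]
where $u$, $\mathcal{K}$ and $Y$ are evaluated at $\varphi_tv$. We integrate over $v$ with respect to $\nu$. Since $\nu$ is invariant and $\int\eta\dot\eta\,dt=0$, we obtain
\[
I(Y,Y)\int_\R\eta^2\,dt+\int_{SM}\e^{-u}|Y|^2\,d\nu\int_\R\dot\eta^2\,dt\geqslant0 .
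\]
Replace $\eta(t)$ by $\eta(t/T)$ and let $T\to\infty$.
\end{proof}

\section{Invariant volumes}

The case of a closed form $\theta$ needs no assumption on the curvature. For Anosov flows it is contained in \cite{W00a}.

\begin{lem}\label{lem:closed}
If $\theta$ is closed and $Xu=\theta$ for some $u\in C^\infty(SM)$, then $\theta$ is exact.
\end{lem}

\begin{proof}
On the universal cover $\tilde M$ we write $\theta=\d f$, so that $D$ lifts to the Levi-Civita connection of $\e^{2f}g$. Along every lifted trajectory the function $f-u$ is constant. Hence the oscillation of $f$ along any geodesic is at most $\max u-\min u$. Trajectories have infinite $g$-length in both directions, so $\e^{2f}g$ is geodesically complete. By the Hopf--Rinow theorem any two points of $\tilde M$ lie on a geodesic, and therefore $f$ is bounded. Each deck transformation changes $f$ by an additive constant, which must then be zero.
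\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\theta=\d f$, then $D$ is the Levi-Civita connection of $\e^{2f}g$. Thus (iii) implies (ii).

If (ii) holds for a metric $\bar g$, then radial projection carries the geodesic vector field of $\bar g$ to $\rho X$ for a positive function $\rho$ on $SM$. It carries the Liouville measure of $\bar g$ to a smooth volume $\bar\lambda$, and $\rho\bar\lambda$ is invariant under $X$. Thus (ii) implies (i).

Assume (i). By Lemma~\ref{lem:density} there is a function $u$ with $Xu=\theta$. The form $I$ is positive semi-definite by Lemma~\ref{lem:positive}, and $I(y,y)=0$ by Proposition~\ref{prop:identity}. Hence $I(y,Y)=0$ for all $Y$. Writing $w(v)=v-\frac12y(v)$, we conclude from \eqref{eq:bilinear} that $F(w(v),\cdot)$ vanishes on $v^\perp$. It also vanishes on $w(v)$, which is transverse to $v^\perp$. So $w(v)$ lies in the kernel of $F$.

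The vectors $w(v)$ with $v\in S_xM$ span $T_xM$. Indeed, no unit vector $v$ is orthogonal to all of them, since $\ip{w(v)}{v}=1$. It follows that $F=0$, and Lemma~\ref{lem:closed} gives (iii).

For the last statement we use the following consequence of Ruelle's theorem \cite{R96} and the smooth Liv\v{s}ic theorem, for which see \cite[\S1]{DP2}. If $\sigma$ is an SRB measure of an Anosov thermostat, then its entropy production $-\int\dv X\,d\sigma$ is non-negative, and if it vanishes, then the flow preserves a smooth volume.
\end{proof}

\begin{rmk}
Stability cannot simply be omitted. The Weyl connections on $S^2$ whose geodesics are the great circles correspond to the smooth conics in $\mathbb{CP}^2$ without real points \cite{M14}. They all satisfy (i) and (ii). They form a family of real dimension ten, whereas by Beltrami's theorem those satisfying (iii) form a family of dimension five.
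\end{rmk}

\section{Negative curvature}

In this section we assume $K_D<0$. By compactness there are constants $b,c>0$ with $|E|\leqslant b$ and $K_D\leqslant-c$.

\subsection{Jacobi fields}

The tangential component $\alpha$ of a Jacobi field is not constant, and it has to be controlled by the normal component. Wojtkowski \cite{W02} studies the quadratic form $\ip{J}{\chi}$. We divide it by $|J|$, as in the classical proof that the length of a Jacobi field is convex in non-positive curvature.

\begin{lem}\label{lem:growth}
Let $(\alpha,J,\chi)$ solve \eqref{eq:jacobi} with $\alpha(0)=0$, $J(0)=0$ and $\chi(0)\neq0$. Then for all $T>0$ we have $J(T)\neq0$ and
\[
\int_0^T|J|\,dt\leqslant C\,|J(T)|,\qquad |\alpha(T)|\leqslant bC\,|J(T)|,
\]
where $C=\e^b(1+1/c)$.
\end{lem}

\begin{proof}
Put $j=|J|$, and let $(0,t_0)$ be the maximal interval of this form on which $j>0$. On it define $\psi=\ip{J}{\chi}/j$. Then $\psi(t)\to|\chi(0)|$ as $t\to0$. From \eqref{eq:jacobi} we get $\frac{d}{dt}j=\psi-\theta(v)j$ and
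\[
\frac{d}{dt}\ip{J}{\chi}=|\chi|^2-\theta(v)\ip{J}{\chi}-\ip{\mathcal{K}J}{J}.
\]
In the derivative of $\psi$ the terms containing $\theta$ cancel. Since $|\psi|\leqslant|\chi|$, we obtain
\[
\dot\psi=\frac{|\chi|^2-\psi^2-\ip{\mathcal{K}J}{J}}{j}\geqslant c\,j .
\]
Thus $\psi$ is positive and increasing, and $\psi(t)\geqslant c\int_0^tj$. Moreover
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\bigl(\e^{bt}j\bigr)\geqslant\e^{bt}\psi>0,
\end{equation}
which shows that $t_0=\infty$.

By \eqref{eq:monotone} we have $j(t)\leqslant\e^bj(T)$ whenever $0\leqslant T-t\leqslant1$. This proves the first estimate for $T\leqslant1$. For $T>1$, integrating \eqref{eq:monotone} over $[T-1,T]$ gives
\[
j(T)\geqslant\e^{-b}\psi(T-1)\geqslant\e^{-b}c\int_0^{T-1}j\,dt .
\]
Adding the integral over $[T-1,T]$ yields the first estimate. The second follows from $\dot\alpha=\theta(J)$.
\end{proof}

\begin{rmk}
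Along the geodesic, $J$ has unit length for $\tilde g=j^{-2}g$. The $1$-form belonging to $\tilde g$ is $\theta+\d\log j$, and $\psi$ is its value on the $\tilde g$-unit tangent vector $jv$. So $\psi$ is the tangential component of the external field in this gauge.
\end{rmk}

\subsection{The universal cover}

We lift $g$ and $D$ to $\tilde M$ and fix $p\in\tilde M$. Let $\Exp:T_p\tilde M\to\tilde M$ be the exponential map of $\Dm$. It is smooth and everywhere defined, and $\Exp(tv)=\gamma_v(t)$ for $|v|=1$, where $\gamma_v$ is the trajectory with initial velocity $v$.

Consider a curve $x(\tau)=T(\tau)v(\tau)$ in $T_p\tilde M\setminus\{0\}$ with $T=|x|$. Let $(\alpha,J,\chi)$ be the solution of \eqref{eq:jacobi} along $\gamma_{v(\tau)}$ with $\alpha(0)=0$, $J(0)=0$ and $\chi(0)=v'(\tau)$. Then
\begin{equation}\label{eq:dexp}
\frac{d}{d\tau}\Exp(x(\tau))=\bigl(T'+\alpha(T)\bigr)\dot\gamma_{v}(T)+J(T).
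\end{equation}

\begin{prop}\label{prop:hadamard}
The map $\Exp$ is a diffeomorphism.
\end{prop}

\begin{proof}
The differential of $\Exp$ at the origin is the identity. Elsewhere it is injective, by \eqref{eq:dexp} and Lemma~\ref{lem:growth}. Hence $\Exp^*g$ is a Riemannian metric. The same lemma gives
\[
|T'|\leqslant|T'+\alpha(T)|+bC\,|J(T)|\leqslant(1+bC)\,\Bigl|\frac{d}{d\tau}\Exp(x(\tau))\Bigr| .
\]
So the proper function $x\mapsto|x|$ is Lipschitz with respect to $\Exp^*g$, and this metric is complete. A local isometry from a complete manifold to a connected one is a covering. Since $\tilde M$ is simply connected, $\Exp$ is a diffeomorphism.
\end{proof}

The standard coning construction now gives a linear isoperimetric inequality.

\begin{prop}\label{prop:iso}
Every Lipschitz loop of length $L$ in $(\tilde M,g)$ bounds a Lipschitz disc of area at most $CL$.
\end{prop}

\begin{proof}
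Choose $p$ off the loop. By Proposition~\ref{prop:hadamard} we can write the loop as $\tau\mapsto\Exp(x(\tau))$ with $x=Tv$ Lipschitz. The map $(\rho,\tau)\mapsto\Exp(\rho x(\tau))$, where $0\leqslant\rho\leqslant1$, is a Lipschitz disc bounded by the loop. Its derivative in $\rho$ is $T\dot\gamma_v(\rho T)$. For almost every $\tau$, the component of its derivative in $\tau$ normal to $\dot\gamma_v$ is $J_\tau(\rho T)$, where $J_\tau$ is the field in \eqref{eq:dexp}. By Lemma~\ref{lem:growth} the area is
\[
\int\!\!\int_0^{T(\tau)}|J_\tau(t)|\,dt\,d\tau\leqslant C\int|J_\tau(T(\tau))|\,d\tau\leqslant CL,
\]
where the last inequality follows from \eqref{eq:dexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first two claims follow from Proposition~\ref{prop:hadamard}, since $p$ is arbitrary. By the Filling Theorem \cite{B02}, the Dehn function of $\pi_1(M)$ is equivalent to the isoperimetric function of $\tilde M$ for Lipschitz discs. It is therefore linear, by Proposition~\ref{prop:iso}. A finitely presented group with linear Dehn function is word-hyperbolic, and a word-hyperbolic group does not contain $\Z^2$ \cite[Ch.~III.$\Gamma$]{BH}. Hence $M$ is not a torus.
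\end{proof}

\begin{cor}
A closed orientable $3$-manifold carries a Weyl connection with $K_D<0$ if and only if it carries a hyperbolic metric.
\end{cor}

\begin{proof}
By Perelman's geometrisation theorem, a closed orientable aspherical $3$-manifold whose fundamental group does not contain $\Z^2$ is hyperbolic; see \cite[Ch.~1]{AFW}. Conversely, the Levi-Civita connection of a hyperbolic metric is a Weyl connection with $K_D<0$.
\end{proof}

\section{Conformal classes of non-negative curvature}

From now on $n\geqslant3$, $K_g\geqslant0$ and $K_D\leqslant0$. By \eqref{eq:sectional}, every plane $\Pi$ satisfies
\begin{equation}\label{eq:plane}
\tr_\Pi\Sigma+|E-E_\Pi|^2\geqslant K_g(\Pi)\geqslant0 .
\end{equation}
Put $r=|E|$. On the open set $U=\{r>0\}$ we write
\[
e_0=E/r,\qquad a=\Sigma(e_0,e_0)=\d r(e_0).
\]

\subsection{The metric is conformally critical}

The $L^n$ version of the energy \eqref{eq:mettler} is a constant multiple of $\int_M|\theta-\d f|^n\,d\mu_g$. The function $f=0$ is critical for it if and only if $\dv(r^{n-2}E)=0$. We begin by showing that this equation holds. The integration in the first half of the proof is taken from \cite[Prop.~2.7]{TW}.

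\begin{lem}\label{lem:critical}
We have $\dv(r^{n-2}E)=0$. On $U$,
\[
\Sigma=a\,\bigl(2e_0^\flat\otimes e_0^\flat-g\bigr),\qquad \Ric_g(E,E)=0,\qquad 2a\leqslant r^2 .
\]
\end{lem}

\begin{proof}
For a unit vector $e_1\perp e_0$, the inequality \eqref{eq:plane} reads
\begin{equation}\label{eq:radial}
a+\Sigma(e_1,e_1)\geqslant K_g(e_0\wedge e_1)\geqslant0 .
\end{equation}
Summing over an orthonormal basis of $e_0^\perp$ gives
\[
\dv(r^{n-2}E)=r^{n-2}\bigl(\dv E+(n-2)a\bigr)\geqslant r^{n-2}\Ric_g(e_0,e_0)\geqslant0
\]
on $U$. The vector field $r^{n-2}E$ is of class $C^1$, and its derivative vanishes outside $U$. Its divergence is thus non-negative with integral zero, and so vanishes. Hence both inequalities in \eqref{eq:radial} are equalities. This gives $\Ric_g(E,E)=0$ and $\Sigma=-ag$ on $e_0^\perp$.

Let $e_0,e_1,e_2$ be orthonormal. Applying \eqref{eq:plane} to the plane spanned by $\cos\tau\,e_0+\sin\tau\,e_1$ and $e_2$, we find
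\[
(r^2-2a)\sin^2\tau+2\,\Sigma(e_0,e_1)\sin\tau\cos\tau\geqslant0
\]
for all $\tau$. Therefore $\Sigma(e_0,e_1)=0$ and $2a\leqslant r^2$.
\end{proof}

The next estimate deals with the zeros of $E$.

\begin{lem}\label{lem:zeros}
There is a constant $C'$ such that, for every regular value $\varepsilon>0$ of $r|_U$,
\[
\int_{\{0<r<\varepsilon\}}a^2\,d\mu_g\leqslant C'\varepsilon^2 .
\]
\end{lem}

\begin{proof}
Let $\delta\in(0,\varepsilon)$ be another regular value. Let $\eta$ be a Lipschitz function on $\R$ with $\eta'(s)=s^{1-n}$ on $(\delta,\varepsilon)$ and $\eta'=0$ outside $[\delta,\varepsilon]$. Since $\d r(E)=ra$, Lemma~\ref{lem:critical} gives
\[
0=\int_M\eta(r)\dv(r^{n-2}E)\,d\mu_g=-\int_{\{\delta<r<\varepsilon\}}a\,d\mu_g .
\]
The function $a$ is bounded. Letting $\delta\to0$, we see that $a$ has integral zero over $\{0<r<\varepsilon\}$. On this set $a\leqslant\varepsilon^2/2$, so
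\[
\int_{\{0<r<\varepsilon\}}|a|\,d\mu_g=2\int_{\{0<r<\varepsilon\}}\max(a,0)\,d\mu_g\leqslant\varepsilon^2\Vol(M,g).
\]
We may take $C'=\Vol(M,g)\sup|a|$.
\end{proof}

\subsection{A weighted Bochner identity}

Write $\ip{\nabla_YE}{Z}=\Sigma(Y,Z)+\Omega(Y,Z)$ with $\Omega$ skew-symmetric. On $U$, let $\Omega_0$ be the restriction of $\Omega$ to $e_0^\perp$, and let $P\perp e_0$ be the vector with $\ip{P}{Y}=\Omega(Y,e_0)$. Lemma~\ref{lem:critical} gives
\[
\grad r=ae_0+P,\qquad \nabla_{e_0}E=ae_0-P,\qquad \dv E=-(n-2)a,
\]
as well as $|\Sigma|^2=na^2$ and $|\Omega|^2=2|P|^2+|\Omega_0|^2$.

The vector field $V=\nabla_EE-(\dv E)E$ is smooth on $M$ and satisfies the standard identity
\begin{equation}\label{eq:bochner}
\dv V=|\Sigma|^2-|\Omega|^2-(\dv E)^2+\Ric_g(E,E).
\end{equation}
On $U$ we have $V=r\bigl((n-1)ae_0-P\bigr)$, and hence
\begin{align}
\dv V&=-(n-1)(n-4)a^2-2|P|^2-|\Omega_0|^2\leqslant2a^2,\label{eq:divV}\\
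\d r(V)&=r\bigl((n-1)a^2-|P|^2\bigr).\notag
\end{align}
Combining these two formulas, we obtain $\dv(r^{-3/2}V)=-r^{-3/2}Q$, where
\[
Q=(n-1)\bigl(n-\tfrac52\bigr)a^2+\tfrac12|P|^2+|\Omega_0|^2 .
\]
All three coefficients are positive because $n\geqslant3$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\varepsilon>0$ be a regular value of $r|_U$. The vector fields $r^{-3/2}V$ and $\varepsilon^{-3/2}V$ agree on $\{r=\varepsilon\}$, so the divergence theorem gives
\[
\int_{\{r>\varepsilon\}}r^{-3/2}Q\,d\mu_g=-\varepsilon^{-3/2}\int_{\{r>\varepsilon\}}\dv V\,d\mu_g=\varepsilon^{-3/2}\int_{\{r<\varepsilon\}}\dv V\,d\mu_g .
\]
Almost everywhere on the zero set of $E$ we have $\nabla E=0$, and so $\dv V=0$ by \eqref{eq:bochner}. Using \eqref{eq:divV} and Lemma~\ref{lem:zeros}, we conclude that
\[
\int_{\{r>\varepsilon\}}r^{-3/2}Q\,d\mu_g\leqslant2C'\varepsilon^{1/2}.
\]
By Sard's theorem we may let $\varepsilon\to0$, and we find that $Q=0$ on $U$. Thus $\nabla E=0$ on $U$, and by continuity on its closure. Outside the closure of $U$ the field $E$ vanishes identically. Hence $E$ is parallel.

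On a flat torus the parallel fields are the constant ones. Conversely, for a constant field, \eqref{eq:sectional} gives $K_D(\Pi)=-|E-E_\Pi|^2\leqslant0$.
\end{proof}

\begin{rmk}\leavevmode
\begin{enumerate}
\item[(i)] The restriction to $n\geqslant3$ is necessary. On a flat $2$-torus, every divergence-free field gives $K_D=0$.
\item[(ii)] Some assumption on the conformal class is necessary as well. The group Sol carries a left-invariant Weyl connection with $K_D\leqslant0$ whose field is not parallel \cite[\S4]{TW}, and it descends to compact quotients.
\end{enumerate}
\end{rmk}

\appendix

\section{Curvature of a Weyl connection}\label{app:curvature}

We verify \eqref{eq:sectional} and \eqref{eq:skew}, which also fixes our signs. We use the convention $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$.

Write $\Dm=\nabla+B$, where $B_YZ=\theta(Z)Y-\ip{Y}{Z}E$. Each $B_Y$ is skew-symmetric, and
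\[
\Rm(Y,Z)=R(Y,Z)+(\nabla_YB)_Z-(\nabla_ZB)_Y+[B_Y,B_Z].
\]
If $Y,Z$ is an orthonormal basis of $\Pi$, then
\[
\ip{(\nabla_YB)_ZZ}{Y}=-\Sigma(Y,Y),\qquad \ip{(\nabla_ZB)_YZ}{Y}=\Sigma(Z,Z)
\]
and
\[
\ip{[B_Y,B_Z]Z}{Y}=-\ip{B_ZZ}{B_YY}+\ip{B_YZ}{B_ZY}=-|E-E_\Pi|^2 .
\]
Together these give \eqref{eq:sectional}.

Since $D$ is torsion-free, its curvature $R^D=\Rm+F\otimes\mathrm{Id}$ satisfies
\[
R^D(J,v)Z+R^D(v,Z)J+R^D(Z,J)v=0 .
\]
Let $|v|=1$ and $J,Z\perp v$. Taking the inner product with $v$ and using that $\Rm$ has skew-symmetric values, we get
\[
-\ip{\mathcal{R}J}{Z}+\ip{\mathcal{R}Z}{J}+F(Z,J)=0,
\]
which is \eqref{eq:skew}.

\begin{thebibliography}{99}

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem{B02} M.~R.~Bridson, \emph{The geometry of the word problem}, in: Invitations to geometry and topology, Oxford University Press, 2002, 29--91.

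\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem{DP1} N.~S.~Dairbekov and G.~P.~Paternain, \emph{Entropy production in Gaussian thermostats}, Comm. Math. Phys. \textbf{269} (2007), 533--543. arXiv:math/0601039.

\bibitem{DP2} N.~S.~Dairbekov and G.~P.~Paternain, \emph{Entropy production in thermostats II}, J. Stat. Phys. \textbf{127} (2007), 887--914. arXiv:math/0610263.

\bibitem{M14} T.~Mettler, \emph{Weyl metrisability of two-dimensional projective structures}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 99--113.

\bibitem{M26} T.~Mettler, \emph{Prescribing geodesics and a variational problem for Riemannian metrics}, arXiv:2605.10308 (2026).

\bibitem{R96} D.~Ruelle, \emph{Positivity of entropy production in nonequilibrium statistical mechanics}, J. Stat. Phys. \textbf{85} (1996), 1--23.

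\bibitem{TW} G.~Tereszkiewicz and M.~P.~Wojtkowski, \emph{Homogeneous Weyl connections of non-positive curvature}, arXiv:1506.08176 (2015).

\bibitem{W00a} M.~P.~Wojtkowski, \emph{Magnetic flows and Gaussian thermostats on manifolds of negative curvature}, Fund. Math. \textbf{163} (2000), 177--191.

\bibitem{W00b} M.~P.~Wojtkowski, \emph{W-flows on Weyl manifolds and Gaussian thermostats}, J. Math. Pures Appl. \textbf{79} (2000), 953--974.

\bibitem{W02} M.~P.~Wojtkowski, \emph{Weyl manifolds and Gaussian thermostats}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~III, 511--523. arXiv:math/0304461.

\bibitem{W05} M.~P.~Wojtkowski, \emph{Rigidity of some Weyl manifolds with nonpositive sectional curvature}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3395--3402.

\end{thebibliography}

\end{document}
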